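\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{co}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newcommand{\QED}{\hfill{\bf Q.E.D.}\par\vspace{3mm}}

\title{\Large\bf Hermitian-Weyl structures have nef weight bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the weight bundle of every compact locally conformally K\"ahler manifold is nef. Equivalently, after a conformal change the Ricci form of the Chern connection dominates that of the Weyl connection up to an arbitrarily small error. No curvature assumption is made, and the error cannot be removed. This strengthens the recently proved pseudo-effectivity conjecture of Ornea and Verbitsky. We deduce that a holomorphic map from a compact balanced manifold to a compact locally conformally K\"ahler manifold lifts to the K\"ahler cover unless its image is a curve.
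\\[5mm]
{\bf MS classification:} 53C55; 32J27; 32U15
\end{abstract}

\section{Introduction}

Let $(M,g,J)$ be a connected Hermitian manifold of complex dimension $m\ge 2$, with fundamental form $\Omega=g(J\cdot,\cdot)$. A Hermitian-Weyl structure on it is a torsion-free connection $\nabla^W$ which preserves $J$ and the conformal class of $g$. The Lee form $\theta$ is defined by $\nabla^Wg=\theta\otimes g$ and satisfies $d\Omega=\theta\wedge\Omega$. We always assume $d\theta=0$, which is automatic for $m\ge3$. Locally $\theta=-dt$, and $\nabla^W$ is the Levi-Civita connection of the K\"ahler metric $e^tg$. Such manifolds are therefore also called locally conformally K\"ahler (LCK). The smallest cover on which $\theta$ becomes exact is the K\"ahler cover.

The curvatures of $\nabla^W$ and of the Chern connection differ by a term built from the exact $(1,1)$-form
$$\sigma=-d(J\theta)=dd^ct .$$
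In particular, their Ricci forms are related by
\begin{equation}\label{ric}
\rho^C=\rho^W+\frac m2\,\sigma .
\end{equation}
The form $\frac12\sigma$ is the curvature of a Hermitian metric on a flat holomorphic line bundle $L$, the weight bundle. Replacing $g$ by $e^{-\varphi}g$ replaces $\sigma$ by $\sigma+dd^c\varphi$.

On a generalized Hopf (or Vaisman) manifold, where $\theta$ is parallel for the Levi-Civita connection, one has $\sigma=|\theta|^2\Omega-\theta\wedge J\theta\ge0$ (see \cite{V2,OV}). Much of the theory of these manifolds rests on this sign. For instance, Alexandrov and Ivanov \cite{AI} use it to pass from non-negativity of the Ricci tensor of $\nabla^W$ to positivity for the Chern connection, and conclude that $b_1=1$ and $h^{p,0}=0$ for $p>0$.

It is natural to ask how much of this positivity survives when nothing is assumed about the curvature or the Lee form. Recall that $L$ is {\it pseudo-effective} if $\sigma+dd^c\varphi\ge0$ for some distribution $\varphi$. It is {\it nef} if for every $\varepsilon>0$ there is a smooth $\varphi$ with $\sigma+dd^c\varphi\ge-\varepsilon\Omega$ \cite{DPS}. Ornea and Verbitsky \cite{OV} conjectured that $L$ is pseudo-effective on every compact LCK manifold. For surfaces this goes back to Lamari \cite{La}, and the general case was proved very recently by Pan, Sheng and You \cite{PSY} and by Gentili and Otiman \cite{GO}. Pseudo-effectivity, however, says nothing about the set where $\varphi=-\infty$. In the present paper we obtain positivity on the whole manifold.

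\begin{thm}\label{th1}
The weight bundle of every compact LCK manifold $(M,g,J)$ is nef. Equivalently, for every $\varepsilon>0$ there is a smooth metric $g_\varepsilon$ conformal to $g$ such that
$$\rho^C(g_\varepsilon)\ \ge\ \rho^W-\varepsilon\,\Omega .$$
\end{thm}

The statement is sharp: on a Kato surface no conformal metric has $\sigma\ge0$. It is also strictly stronger than pseudo-effectivity, even among flat line bundles, and so gives new obstructions to being bimeromorphic to an LCK manifold (Corollary~\ref{cor3}). In dimension two it follows from the results of Lamari \cite{La} and P\u aun \cite{Pa}.

Unlike pseudo-effectivity, nefness is preserved by all holomorphic pull-backs. We determine when the pull-back of $L$ has positive degree. A {\it Gauduchon form} on a complex manifold of dimension $n$ is a form $\eta=h^{n-1}$, where $h$ is a positive $(1,1)$-form and $dd^c\eta=0$.

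\begin{thm}\label{th2}
Let $M$ be a compact LCK manifold, $X$ a compact connected complex manifold and $f:X\to M$ a holomorphic map. Then for every Gauduchon form $\eta$ on $X$
$$\int_Xf^*\sigma\wedge\eta\ \ge\ 0 .$$
Equality holds if and only if $f^*\theta$ is exact or $\dim f(X)\le1$.
\end{thm}

The metric $h$ is called balanced if $d\eta=0$. More generally, it is strongly Gauduchon if $\eta$ is the $(n-1,n-1)$-component of a closed real form \cite{Po}.

\begin{co}\label{cor1}
Let $X$ be a compact connected complex manifold with a strongly Gauduchon metric. Then every holomorphic map from $X$ to a compact LCK manifold either has a curve as its image or lifts to the K\"ahler cover.
\end{co}

For the identity map this is Vaisman's theorem \cite{V1} when $X$ is K\"ahler, and it is proved in \cite{PSY,GO} when $X$ is strongly Gauduchon. A version of Vaisman's theorem for degenerate LCK forms is given in \cite{APV}. The elliptic curves on a Hopf manifold show that the first alternative does occur.

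The main point is to prove pseudo-effectivity on a resolution of each subvariety of $M$. The pull-back of $\Omega$ is degenerate there, and blow-ups do not preserve the LCK class \cite{OVV}, so one cannot simply quote \cite{PSY,GO}; we do not use these papers. In Section~2 we show that a negative degree would give a solution of the homogeneous Monge-Amp\`ere equation on the K\"ahler cover which contradicts Stokes' theorem. In Section~3 we glue the potentials obtained on the subvarieties by the method of P\u aun \cite{Pa,DP}.

\section{Positivity on subvarieties of dimension {\boldmath $n$}}

We put $J\alpha=-\alpha\circ J$ on 1-forms and $d^c=i(\bar\partial-\partial)$, so that $d^cu=Jdu$ for a function $u$. On a compact connected complex manifold $X$ we use the following two results.

\begin{itemize}
\item[(G)] Gauduchon forms exist. If $\eta$ is one of them, every smooth real top-degree form with zero integral equals $dd^c\varphi\wedge\eta$ for some smooth function $\varphi$ \cite{G}.
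\item[(L)] Let $\beta$ be a smooth real $(1,1)$-form. There is a distribution $\varphi$ with $\beta+dd^c\varphi\ge0$ if and only if $\int_X\beta\wedge\eta\ge0$ for all Gauduchon forms $\eta$ \cite[Lemme 3.3]{La}.
\end{itemize}

Let $\omega$ be a smooth closed semi-positive $(1,1)$-form on a complex manifold of dimension $n$. A function $u$ is $\omega$-plurisubharmonic ($\omega$-psh) if $p+u$ is plurisubharmonic for each local potential $p$ of $\omega$. We write $\omega_u=\omega+dd^cu$. For locally bounded $\omega$-psh functions the wedge products of these currents are well defined, closed and positive. We need three standard facts of Bedford-Taylor theory \cite{BT1,BT2}.

\begin{itemize}
\item[(B1)] If $u_1,\dots,u_k$ are bounded plurisubharmonic functions on a ball, the mass of $dd^cu_1\wedge\dots\wedge dd^cu_k$ on a smaller concentric ball is at most $C\prod\sup|u_j|$, where $C$ depends only on the balls (the Chern-Levine-Nirenberg inequality).
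\item[(B2)] If $u,v$ are locally bounded and $\omega$-psh, the measures $\omega_{\max(u,v)}^n$ and $\omega_u^n$ coincide on $\{u>v\}$.
\item[(B3)] Let $F$ be a continuous function with a locally bounded $\omega$-psh minorant. Then the supremum $u$ of all its $\omega$-psh minorants is $\omega$-psh, and $\omega_u^n=0$ on $\{u<F\}$.
\end{itemize}

For the rest of this section $M$ is a compact LCK manifold, $X$ is a compact connected complex manifold of dimension $n$, and $f:X\to M$ is a holomorphic map which is an immersion at some point. We keep the letters $\Omega,\theta,\sigma$ for the pull-backs to $X$ and to its covers. Thus $\Omega\ge0$ and $\int_X\Omega^n>0$.

Suppose that $\theta$ is not exact on $X$, and let $\widetilde X$ be the smallest cover on which it becomes exact. The deck group $\Gamma$ is isomorphic to the group of periods of $\theta$, so it is free abelian of some rank $r\ge1$. On $\widetilde X$ we write
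$$\theta=-dt,\qquad \omega=e^t\,\Omega .$$
The form $\omega$ is closed and semi-positive. There is a non-zero homomorphism $\ell:\Gamma\to{\bf R}$ such that $\gamma^*t=t+\ell(\gamma)$ and $\gamma^*\omega=e^{\ell(\gamma)}\omega$.

\begin{lem}\label{lem}
Let $n\ge2$, $0<s<1$ and $A,T\in{\bf R}$. No $\omega$-psh function $u$ on $\widetilde X$ has all of the following properties:

a) $-1\le u\le0$, and $u=0$ on $\{t\ge T\}$;

b) $u+1\le Ae^{st}$;

c) $\omega_u^n=0$ on $\{u<0\}$.
\end{lem}

\noindent{\it Proof:} Suppose that $u$ exists. Constants are $\omega$-psh, hence so is $v=\max(u,-\frac12)$. By (B2) we have $\omega_v^n=\omega_u^n$ on $\{u>-\frac12\}$. By c) the measure $\omega_u^n$ vanishes on $\{u\le-\frac12\}$. On the open set $U=\{u<-\frac12\}$ the function $v$ is constant, so $\omega_v^n=\omega^n$ there. Therefore
\begin{equation}\label{1}
{\bf 1}_U\,\omega^n\ \le\ \omega_v^n-\omega_u^n\ =\ dd^c\big((v-u)S\big),
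\qquad S=\sum_{j=0}^{n-1}\omega_u^j\wedge\omega_v^{n-1-j}.
\end{equation}
Here $S$ is a closed positive current, $0\le v-u\le\frac12$, and $v-u=0$ on $\{t\ge T\}$. We shall integrate (\ref{1}) against slowly varying cut-off functions.

Complete $\ell_1=\ell$ to a basis $\ell_1,\dots,\ell_r$ of ${\rm Hom}(\Gamma,{\bf R})$. This identifies $\Gamma$ with a lattice in ${\bf R}^r$, on which $\ell$ is the first coordinate. Represent each $\ell_j$ by a closed 1-form on $X$ and let $\Phi_j$ be a primitive of it on $\widetilde X$, with $\Phi_1=t$. The map $\Phi=(\Phi_1,\dots,\Phi_r)$ satisfies $\Phi\circ\gamma=\Phi+\gamma$, so it is proper.

Choose a smooth function $\chi:{\bf R}^r\to[0,1]$ which equals $1$ on the unit ball and vanishes outside the ball of radius $2$. For large $R$ put $\chi_R=\chi(\Phi/R)$. We measure forms and currents with a Hermitian metric lifted from $X$. Below, $C$ and $c$ denote positive constants independent of $R$ and $\gamma$. The forms $d\Phi_j$ and $dd^c\Phi_j$ are lifted from $X$, hence bounded, and so
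\begin{equation}\label{2}
|dd^c\chi_R|\le C/R .
\end{equation}

Let $K\subset\widetilde X$ be a relatively compact Borel fundamental domain, and let $D=\sup_K|\Phi|$. We claim that the mass of $S$ satisfies
\begin{equation}\label{3}
\|S\|(\gamma K)\le Ce^{s(n-1)\ell(\gamma)}\qquad\mbox{whenever }\ \ell(\gamma)\le T+D .
\end{equation}
Indeed, cover $\overline K$ by finitely many coordinate balls $B_i$, such that $\omega=dd^cp_i$ with $p_i$ bounded on a larger, relatively compact, concentric ball $B_i'$. On $B_i'$ we have
$$\gamma^*\omega_u=dd^c\big(e^{\ell(\gamma)}p_i+\gamma^*u+1\big),\qquad
\gamma^*\omega_v=dd^c\big(e^{\ell(\gamma)}p_i+\gamma^*v+\tfrac12\big).$$
Now $0\le v+\frac12\le u+1\le Ae^{st}$. Since $s<1$ and $\ell(\gamma)$ is bounded above, both potentials are at most $Ce^{s\ell(\gamma)}$ in absolute value. Thus (\ref{3}) follows from (B1).

If $\gamma K$ meets both the support of $\chi_R$ and the set $\{t<T\}$, then $|\gamma|\le3R$ and $\ell(\gamma)\le T+D$. For each integer $k$ there are at most $CR^{r-1}$ lattice points with $|\gamma|\le3R$ and $k\le\ell(\gamma)<k+1$. Since $n\ge2$, from (\ref{1}), (\ref{2}) and (\ref{3}) we obtain
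\begin{equation}\label{4}
\int_U\chi_R\,\omega^n\ \le\ \int_{\widetilde X}(v-u)\,dd^c\chi_R\wedge S\ \le\
CR^{r-2}\sum_{k\le T+D}e^{s(n-1)k}\ \le\ C'R^{r-2}.
\end{equation}

On the other hand, by b) there is $k_0$ such that $\gamma K\subset U$ whenever $\ell(\gamma)\le k_0$. Fix $k_1$ sufficiently far below $k_0$. For large $R$ there are then at least $cR^{r-1}$ lattice points with $|\gamma|\le R/2$ and $k_1\le\ell(\gamma)\le k_0$. For each of them $\chi_R=1$ on $\gamma K$ and
$$\int_{\gamma K}\omega^n\ \ge\ e^{nk_1}\int_K\omega^n\ >\ 0 .$$
So the left-hand side of (\ref{4}) is at least $c'R^{r-1}$ with $c'>0$. This is a contradiction as $R\to\infty$. \QED

\begin{pro}\label{pro}
The bundle $f^*L$ is pseudo-effective on $X$.
\end{pro}

\noindent{\it Proof:} If $\theta$ is exact on $X$, then $\sigma$ is $dd^c$-exact. The same is true if $n=1$, because then $\int_X\sigma=0$. So we may assume that we are in the situation of Lemma~\ref{lem}.

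Suppose that the assertion is false. By (L) there is a Gauduchon form $\eta=h^{n-1}$ with $\int_X\sigma\wedge\eta<0$. By (G) there are a smooth function $\varphi$ on $X$ and a constant $c>0$ such that
$$(\sigma+dd^c\varphi)\wedge\eta=-2c\,h^n .$$
Put $\tau=t+\varphi$ on $\widetilde X$. The form $d\tau$ is lifted from $X$, so we can choose $s\in(0,1)$ with $s\,d\tau\wedge d^c\tau\wedge\eta\le c\,h^n$. Then $w=e^{s\tau}$ satisfies
\begin{equation}\label{5}
dd^cw\wedge\eta=sw\,(dd^c\tau+s\,d\tau\wedge d^c\tau)\wedge\eta\ \le\ -sc\,w\,h^n .
\end{equation}
We shall trap a function forbidden by Lemma~\ref{lem} between two barriers.

For the lower barrier, take a smooth function $\kappa:{\bf R}\to[-1,0]$ equal to $-1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. Let $b=\kappa(t-T)$. Then
$$dd^cb=\kappa'(t-T)\,\sigma+\kappa''(t-T)\,\theta\wedge J\theta .$$
On the compact manifold $M$ the forms $\pm\sigma$ and $\theta\wedge J\theta$ are bounded above by a multiple of $\Omega$. These inequalities persist on $\widetilde X$, also where $\Omega$ degenerates. Hence $dd^cb\ge-C_0\Omega$ with $C_0$ independent of $T$. Moreover, $dd^cb=0$ on $\{t\le T-1\}$. We fix $T$ with $e^{T-1}\ge C_0$. Then $b$ is $\omega$-psh.

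For the upper barrier, note that $w$ is comparable to $e^{st}$. Thus $e^t/w$ is bounded on $\{t\le T\}$, and $w$ is bounded away from zero on $\{t\ge T-1\}$. By (\ref{5}) we can choose $A>0$ so large that
\begin{equation}\label{6}
(\omega+A\,dd^cw)\wedge\eta<0\ \mbox{ on }\{t\le T\},\qquad Aw\ge1\ \mbox{ on }\{t\ge T-1\}.
\end{equation}
Let $F=\min(0,Aw-1)$. We have $b=-1\le F$ on $\{t\le T-1\}$, and $b\le0=F$ elsewhere.Let $u$ be the largest $\omega$-psh minorant of $F$, given by (B3). Since $b\le u\le F$, it has property a), and property b) with another constant.

Suppose that $u(x)=F(x)<0$ at some point $x$. Then $t(x)<T$, and the smooth function $Aw-1$ touches $u$ from above at $x$. The sub-mean value inequality on small discs centred at $x$ gives $\omega+A\,dd^cw\ge0$ at $x$, contrary to (\ref{6}). Therefore $\{u<0\}\subset\{u<F\}$, and (B3) gives property c). This contradicts Lemma~\ref{lem}. \QED

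\section{Almost semi-positive Hermitian-Weyl structures}

A function is quasi-plurisubharmonic (quasi-psh) if it is locally the sum of a plurisubharmonic function and a smooth one. We recall three facts about a compact complex manifold $X$ with a positive $(1,1)$-form $h$.

\begin{itemize}
\item[(D1)] Let $\beta$ be a smooth closed real $(1,1)$-form with $\beta+dd^c\psi\ge0$ for some distribution $\psi$. For every $\delta>0$ there is a quasi-psh function $\varphi$, smooth outside a nowhere dense analytic subset, with $\beta+dd^c\varphi\ge-\delta h$ \cite{De}.
\item[(D2)] For every nowhere dense analytic subset $W$ there is a quasi-psh function on $X$ which is smooth outside $W$ and tends to $-\infty$ along $W$ \cite[Lemma 2.1]{DP}.
\item[(D3)] If $\pi:X'\to X$ is a composition of blow-ups with smooth centres, there are a positive $(1,1)$-form $h'$ and a quasi-psh function $\chi$ on $X'$, smooth outside the exceptional divisor, with $\pi^*h+dd^c\chi\ge h'$. This follows from the positivity of ${\cal O}(-E)$ on the fibres of each blow-up, $E$ being its exceptional divisor (cf.\ \cite[Lemma 3.5]{DP}).
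\end{itemize}

\noindent{\it Proof of Theorem~\ref{th1}:} The two formulations are equivalent by (\ref{ric}), since $\rho^W$ is conformally invariant. Fix $\varepsilon>0$ and let $\beta=\sigma+\varepsilon\Omega$. We call a smooth function $\varphi$ on an open subset of $M$ {\it admissible} if $\beta+dd^c\varphi>0$. We prove by induction on $n=\dim Z$ that every closed analytic subset $Z\subset M$ has a neighbourhood carrying an admissible function. The case $Z=M$ is the theorem. For $n=0$ one takes a large multiple of $|z|^2$ in a chart around each point.

Let $n\ge1$ and let $Z_i$ be the $n$-dimensional irreducible components of $Z$. By Hironaka's theorem each $Z_i$ has a resolution $f_i:X_i\to Z_i$, where $X_i$ is the strict transform of $Z_i$ under a composition of blow-ups of $M$ with smooth centres. Restricting the function in (D3) to $X_i$ gives $\chi_i$ and a positive form $h_i$ with $f_i^*\Omega+dd^c\chi_i\ge h_i$. Proposition~\ref{pro} and (D1) give $\psi_i$ with $f_i^*\sigma+dd^c\psi_i\ge-\frac\varepsilon4h_i$. Hence
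\begin{equation}\label{7}
f_i^*\Big(\sigma+\frac\varepsilon2\Omega\Big)+dd^c\Big(\psi_i+\frac\varepsilon2\chi_i\Big)\ \ge\ \frac\varepsilon4h_i .
\end{equation}

Choose an analytic subset $W\subset Z$ of dimension less than $n$ which contains the singular locus and the lower-dimensional components of $Z$. We take $W$ so large that, over $Z_i\setminus W$, the map $f_i$ is biholomorphic and $\psi_i,\chi_i$ are smooth. The functions $\psi_i+\frac\varepsilon2\chi_i$ then define a smooth function on the manifold $Z\setminus W$ which is bounded above. We add to it a small positive multiple of the function which (D2) associates with $W\subset M$. By (\ref{7}), the sum $\varphi_1$ satisfies
$$\beta|_{Z\setminus W}+dd^c\varphi_1>0,\qquad \varphi_1\to-\infty\ \mbox{ along }W .$$

By the induction hypothesis there is an admissible function $\varphi_2$ near the closure of an open set $V\supset W$. After subtracting a constant from $\varphi_2$, we have
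\begin{equation}\label{8}
\varphi_2<\varphi_1-1\quad\mbox{on }Z\cap\partial V .
\end{equation}
Since $\varphi_1\to-\infty$ along $W$, there is an open set $V'$ with $W\subset V'\Subset V$ such that
\begin{equation}\label{9}
\varphi_1<\varphi_2-1\quad\mbox{on }Z\cap\partial V' .
\end{equation}
(If $W$ is empty, we take $V$ and $V'$ empty.)

Now extend $\varphi_1$ smoothly to a neighbourhood of $Z\setminus W$ in $M$, and add to it $C\,{\rm dist}(\cdot,Z)^2$. Along $Z\setminus W$ the complex Hessian of the squared distance is semi-positive, and its kernel is the tangent space of $Z$. So for large $C$ the extended function, still denoted by $\varphi_1$, is admissible near the compact set $Z\setminus V'$.

Let $N$ be a neighbourhood of $Z$ so small that $\varphi_1$ is admissible at all points of $N\setminus V'$, and (\ref{8}), (\ref{9}) hold with $Z$ replaced by $N$. Let $\mu(x,y)$ be a regularized maximum. This is a smooth convex function, non-decreasing in both variables, with $\mu(x+a,y+a)=\mu(x,y)+a$ and $\mu=\max$ when $|x-y|\ge1$. On $N$ define
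$$\varphi=\varphi_2\ \mbox{ on }V',\qquad
\varphi=\mu(\varphi_1,\varphi_2)\ \mbox{ on }\overline V\setminus V',\qquad
\varphi=\varphi_1\ \mbox{ outside }\overline V .$$
By (\ref{8}) and (\ref{9}) this function is smooth. It is admissible, because $dd^c\mu(\varphi_1,\varphi_2)$ dominates at each point a convex combination of $dd^c\varphi_1$ and $dd^c\varphi_2$. This completes the induction. \QED

\noindent{\it Proof of Theorem~\ref{th2}:} By Theorem~\ref{th1} and $dd^c\eta=0$, the integral is at least $-\varepsilon\int_Xf^*\Omega\wedge\eta$ for every $\varepsilon>0$. Hence it is non-negative. If $f^*\theta$ is exact, then $f^*\sigma$ is $dd^c$-exact and the integral is zero. The same holds if $f(X)$ is a curve, since $f$ factors through the normalization of this curve, on which $\sigma$ is $dd^c$-exact.

Conversely, suppose that the integral is zero for some $\eta$, and that $n=\dim f(X)\ge2$. By the inequality just proved and (L), there is a positive current $f^*\sigma+dd^c\varphi$. Its pairing with $\eta$ is zero, so it vanishes. By elliptic regularity $\varphi$ is smooth.

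Let $X\stackrel{q}{\to}Y\to M$ be the Stein factorization of $f$. The function $\varphi$ is pluriharmonic along the fibres of $q$, which are compact and connected. So it is the pull-back of a continuous function on $Y$. Let $Y'$ be a resolution of $Y$, and let $\varphi'$ and $f':Y'\to M$ be the induced function and map. Outside a proper analytic subset of $Y$ the map $q$ has local holomorphic sections. Hence
$$f'^*\sigma+dd^c\varphi'=0$$
outside a proper analytic subset of $Y'$. Such subsets are removable for bounded pluriharmonic functions, so $\varphi'$ is smooth and the equation holds on all of $Y'$.

Put $\Omega'=e^{-\varphi'}f'^*\Omega$ and $\theta'=f'^*\theta-d\varphi'$. Then $d\Omega'=\theta'\wedge\Omega'$ and $d(J\theta')=0$, whence
$$0=\int_{Y'}dd^c(\Omega'^{\,n-1})=(n-1)^2\int_{Y'}\theta'\wedge J\theta'\wedge\Omega'^{\,n-1}.$$
The form $\Omega'$ is positive on a dense open set, so $\theta'=0$. Thus $f^*\theta=d\varphi$ on a dense open subset of $X$, and therefore everywhere. \QED

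\noindent{\it Proof of Corollary~\ref{cor1}:} The form $f^*\sigma$ is exact and of type $(1,1)$. By Stokes' theorem its pairing with a strongly Gauduchon form is zero. Now the equality case of Theorem~\ref{th2} applies. \QED

Theorem~\ref{th1} also controls objects far more singular than subvarieties, such as the harmonic currents of a lamination by Riemann surfaces.

\begin{co}\label{cor2}
Every positive $dd^c$-closed current $T$ of bidimension $(1,1)$ on a compact LCK manifold satisfies $\langle T,\sigma\rangle\ge0$.
\end{co}

\noindent{\it Proof:} If $\sigma+dd^c\varphi\ge-\varepsilon\Omega$ with $\varphi$ smooth, then $\langle T,\sigma\rangle=\langle T,\sigma+dd^c\varphi\rangle\ge-\varepsilon\langle T,\Omega\rangle$. Let $\varepsilon\to0$. \QED

Next, let $B$ be a simply connected projective manifold and $H$ a holomorphic line bundle on it. Let $X_H$ be the quotient of $H^{-1}$ minus its zero section by multiplication by $2$. It is a principal elliptic bundle over $B$, and a generalized Hopf manifold when $H$ is ample.

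Given a Hermitian metric on $H$, the function $t_H=\log|\cdot|^2$ on $H^{-1}$ defines a closed 1-form $dt_H$ on $X_H$, and hence a flat line bundle. The form $dd^ct_H$ is a positive multiple of the pull-back of the curvature of $H$. Averaging potentials over the elliptic fibres shows that the class of $a\,dd^ct_H$, $a\in{\bf R}$, is nef (resp.\ pseudo-effective) exactly when $a\,c_1(H)$ is. In particular, the following corollary covers big bundles $H$ which are not nef, for which pseudo-effectivity gives no obstruction.

\begin{co}\label{cor3}
If neither $H$ nor $H^{-1}$ is nef, then $X_H$ is not bimeromorphic to any irreducible subvariety of a compact LCK manifold.
\end{co}

\noindent{\it Proof:} Otherwise there are a modification $\pi:X\to X_H$, with $X$ smooth, and a holomorphic map $f$ from $X$ to a compact LCK manifold which is bimeromorphic onto its image. Since $c_1(H)\ne0$ over ${\bf R}$, the Gysin sequence shows that $[dt_H]$ spans $H^1(X_H,{\bf R})\cong H^1(X,{\bf R})$. So $[f^*\theta]=-a\,\pi^*[dt_H]$ for some $a\in{\bf R}$.

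By Theorem~\ref{th1} the class of $a\,\pi^*dd^ct_H$ is nef. A line bundle is nef if its pull-back by a surjective holomorphic map of compact complex manifolds is nef \cite{Pa}. Hence $a\,c_1(H)$ is nef, which forces $a=0$.

Thus $f$ lifts to the K\"ahler cover, and $X_H$ is bimeromorphic to a compact K\"ahler manifold. It therefore satisfies the $dd^c$-lemma, so the exact form $dd^ct_H$ is $dd^c$ of a function on $X_H$. Averaging over the fibres gives $c_1(H)=0$, a contradiction. \QED

Finally, one cannot take $\varepsilon=0$ in Theorem~\ref{th1}. Let $M$ be a minimal Kato surface with $b_2>0$. It admits LCK metrics \cite{Br}, and their Lee forms are not exact because $b_1=1$. Its infinite cyclic cover contains an infinite connected chain of compact rational curves \cite{Dl}. If an LCK metric on $M$ had $\sigma\ge0$, the function $t$ would be plurisubharmonic on this cover, and hence constant on the chain. This is impossible, since $t$ is proper.

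\end{document}
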